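\documentclass{article}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiterX{\divx}[2]{(}{)}{#1\,\delimsize\|\,#2}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\DD}{\mathcal{D}(\mathcal{H})}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An Elementary Proof that Quantum Blahut-Arimoto\\ Algorithms are Mirror Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum Blahut-Arimoto algorithms are iterative methods for computing channel capacities. He, Saunderson and Fawzi proved that each such algorithm is entropic mirror descent on a convex, differentiable and relatively smooth objective, and that the usual condition for linear convergence makes this objective relatively strongly convex. We give a short proof of their full theorem from the definitions. Each of the three convexity claims follows by rearranging one hypothesis into a maximum of linear functions. The gradient is found by using one hypothesis twice, with its arguments exchanged. The proof needs no subdifferentials, no first-order criteria for convexity and no derivatives of matrix functions. One further inequality shows that the continuity assumption in the theorem can be dropped.
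\end{abstract}

\section{Introduction}

The capacity of a noisy channel usually has to be found numerically. For classical channels, the standard method is the iteration of Arimoto~\cite{arimoto} and Blahut~\cite{blahut}. Ramakrishnan, Iten, Scholz and Berta~\cite{risb} extended it to a framework covering several quantum capacities. In this framework, one minimizes $\inp{x}{\F(x)}$ over density matrices $x$, and the iteration is driven by the matrix-valued map $\F$. The main theorem of He, Saunderson and Fawzi~\cite[Theorem 4.7]{hsf} identifies this iteration with mirror descent, and turns the hypotheses on $\F$ into relative smoothness and relative strong convexity. Our aim is to prove this theorem with as little machinery as possible. There are two things to establish.

First, $\F$ must be shown to be the gradient of the objective. The product rule is not available, since $\F$ is not assumed to be differentiable. In~\cite{hsf}, this is handled with the theory of subdifferentials. We instead place each increment of the objective between two inner products that agree to first order.

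Second, three functions must be shown to be convex: the objective, and two combinations of the objective with the von Neumann entropy. In~\cite{hsf}, the last two are treated through monotonicity of their gradients. We observe that the three inequalities assumed of $\F$ already say that these three functions are maxima of linear functions.

\subsection{Related Work}

Proximal interpretations of the classical algorithm go back to Matz and Duhamel~\cite{matz}, and the closest work to ours is~\cite{hsf}. The proof there starts from the same inequality as ours, namely~\eqref{eqn:support} below. It reads this as a subgradient inequality and deduces that the objective is convex~\cite[Proposition 4.12]{hsf}. An argument by contradiction, based on monotonicity, then shows that the subdifferential is a singleton~\cite[Lemma 4.11]{hsf}, and differentiability follows from~\cite[Theorem 25.1]{rockafellar}. Finally, relative smoothness and strong convexity are obtained from their gradient characterizations~\cite[Propositions 3.10 and 4.13]{hsf}, which involve the derivative of the entropy.

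The later treatments we know of either reuse this argument or assume differentiability. Hayashi~\cite[Section IV]{hayashi-bregman} extends the equivalence to general Bregman divergences, and quotes the subdifferential lemma of~\cite{hsf} to do so. In~\cite[Section 3]{hayashi-trajectory}, he identifies the gradient by a short Taylor expansion which needs only the upper bound in~\eqref{eqn:hyp}, but which assumes that $\F$ is differentiable. Liu and Hayashi~\cite{liu-hayashi} characterize when a single Blahut-Arimoto step equals a mirror descent step, assuming that the objective is differentiable.

Both of the devices we use are classical. Up to sign, the lower bound in~\eqref{eqn:hyp} says that $\F$ is a proper scoring rule. The convexity of the expected score of such a rule goes back to McCarthy~\cite{mccarthy} and Savage~\cite{savage}; see~\cite{frongillo} for quantum states. The two-sided estimate~\eqref{eqn:squeeze} is the familiar envelope argument of mathematical economics (see, e.g.,~\cite{milgrom-segal}). Oyama~\cite{oyama} points out, in the setting of dynamic programming, that envelope arguments can replace~\cite[Theorem 25.1]{rockafellar}. It is also known that relative smoothness forces differentiability~\cite[Proposition 2.5]{atp}, and our Proposition~\ref{prop:no-cont} is an instance of this principle.

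\subsection{Main Results}

Our contribution is to show that these two devices, applied directly to the hypotheses, prove all of~\cite[Theorem 4.7]{hsf}. We restate that result as Theorem~\ref{thm:main}. Its proof below uses only the Cauchy-Schwarz inequality and the convexity of a maximum of linear functions. The arguments for convexity and for differentiability are independent of each other, and neither uses any property of entropy beyond its definition. In Proposition~\ref{prop:no-cont}, we show that the same proof gives the theorem without assuming that $\F$ is continuous.

\section{Preliminaries}

We follow the notation of~\cite{hsf}. For a finite-dimensional Hilbert space $\mathcal{H}$, let $\BH$ be the real vector space of self-adjoint operators, with inner product $\inp{x}{y}=\tr[xy]$ and associated norm $\norm{\cdot}_2$. Let $\BH_{++}$ be the open cone of positive definite operators, $\DD$ the set of density matrices, and $\DD_{++}=\DD\cap\BH_{++}$ its relative interior. For $x\in\BH_{++}$, we abbreviate
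\begin{equation*}
    \hat{x}\coloneqq x/\tr[x]\in\DD_{++}.
\end{equation*}
For $x,y\in\DD_{++}$, the von Neumann entropy and the quantum relative entropy are
\begin{equation}\label{eqn:entropies}
    S(x)\coloneqq-\inp{x}{\log x}
    \qquad\text{and}\qquad
    S\divx{x}{y}\coloneqq -S(x)-\inp{x}{\log y}.
\end{equation}

\section{Mirror Descent and Relative Smoothness}

Let $f:\BH_{++}\to\mathbb{R}$ be differentiable. Starting from $x^0\in\DD_{++}$, \emph{entropic mirror descent} for minimizing $f$ over $\DD$ with step sizes $t_k>0$ is the iteration
\begin{equation}\label{eqn:md}
    x^{k+1}=\frac{\exp(\log x^k-t_k\nabla f(x^k))}{\tr[\exp(\log x^k-t_k\nabla f(x^k))]}.
\end{equation}
Its rate of convergence is governed by the following two properties~\cite{bbt,lfn}. We state them as in~\cite[Definitions 3.8 and 3.9]{hsf}, specialized to the kernel $-S$ and the set $\DD$.

\begin{defn}[Relative smoothness and strong convexity]\label{def:relative}
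    Let $L,\mu>0$. On $\DD$, the function $f$ is called $L$-smooth relative to $-S$ if $-LS-f$ is convex on $\DD_{++}$, and $\mu$-strongly convex relative to $-S$ if $f+\mu S$ is convex on $\DD_{++}$.
\end{defn}

\section{Quantum Blahut-Arimoto Algorithms}

We use the framework of~\cite{risb}, with the sign convention of~\cite{hsf}.

\begin{defn}[Blahut-Arimoto algorithm]\label{def:ba}
    The data of a Blahut-Arimoto algorithm are a constant $\gamma>0$ and a continuous map $\F:\DD_{++}\to\BH$ such that
    \begin{equation}\label{eqn:hyp}
        0\leq\inp{x}{\F(x)-\F(y)}\leq\gamma S\divx{x}{y},\qquad\forall x,y\in\DD_{++}.
    \end{equation}
    Starting from $x^0\in\DD_{++}$, its iterates are
    \begin{equation}\label{eqn:ba}
        y^{k+1}=x^k,\qquad
        x^{k+1}=\frac{\exp(\log y^{k+1}-\F(y^{k+1})/\gamma)}{\tr[\exp(\log y^{k+1}-\F(y^{k+1})/\gamma)]}.
    \end{equation}
\end{defn}

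The exponential of a self-adjoint operator is positive definite, so both~\eqref{eqn:md} and~\eqref{eqn:ba} stay in $\DD_{++}$. Linear convergence is obtained in~\cite{risb} under the further condition that, for some $a>0$,
\begin{equation}\label{eqn:hyp-strong}
    \inp{x}{\F(x)-\F(y)}\geq aS\divx{x}{y},\qquad\forall x,y\in\DD_{++}.
\end{equation}

\subsection{Equivalence with Mirror Descent}

\begin{thm}[{He, Saunderson and Fawzi~\cite[Theorem 4.7]{hsf}}]\label{thm:main}
    Let $\F$ and $\gamma$ be as in Definition~\ref{def:ba}, and define $f:\BH_{++}\to\mathbb{R}$ by $f(x)\coloneqq\inp{x}{\F(\hat{x})}$.
    \begin{enumerate}[label=(\alph*)]
        \item The function $f$ is convex and differentiable on $\BH_{++}$, and $\gamma$-smooth relative to $-S$ on $\DD$. If~\eqref{eqn:hyp-strong} holds, it is also $a$-strongly convex relative to $-S$ on $\DD$.
        \item From any common starting point $x^0\in\DD_{++}$, the Blahut-Arimoto algorithm~\eqref{eqn:ba} and entropic mirror descent~\eqref{eqn:md} on $f$, with $t_k=1/\gamma$ for all $k$, generate the same sequence $\{x^k\}$.
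    \end{enumerate}
\end{thm}

We comment on the statement before turning to the proof.

\begin{rem}
    Part (b) rests on the identity $\nabla f=\F$ on $\DD_{++}$. The same identity matches the variational descriptions of the two methods. The Blahut-Arimoto algorithm alternately minimizes $\inp{x}{\F(y)}+\gamma S\divx{x}{y}$ in $y$ and in $x$. By the upper bound in~\eqref{eqn:hyp}, the choice $y^{k+1}=x^k$ is optimal in the first step. The second step then minimizes $\inp{x}{\nabla f(x^k)}+\gamma S\divx{x}{x^k}$, which is the mirror descent subproblem.
\end{rem}

The proof exploits the fact that every inequality in~\eqref{eqn:hyp} and~\eqref{eqn:hyp-strong} is an equality at $y=x$, while all the terms involving $y$ are linear in $x$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Apply the lower bound in~\eqref{eqn:hyp} to $\hat{x}$ and $\hat{y}$, and multiply by $\tr[x]$. This gives
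    \begin{equation}\label{eqn:support}
        f(x)\geq\inp{x}{\F(\hat{y})},\qquad\forall x,y\in\BH_{++}.
    \end{equation}
    By~\eqref{eqn:entropies}, the upper bound in~\eqref{eqn:hyp} and, when it is assumed, condition~\eqref{eqn:hyp-strong} rearrange to
    \begin{alignat}{2}
        -\gamma S(x)-f(x)&\geq\inp{x}{\gamma\log y-\F(y)},&\qquad&\forall x,y\in\DD_{++},\label{eqn:support-smooth}\\
        f(x)+aS(x)&\geq\inp{x}{\F(y)-a\log y},&&\forall x,y\in\DD_{++}.\label{eqn:support-strong}
    \end{alignat}
    In each of~\eqref{eqn:support}--\eqref{eqn:support-strong}, equality holds at $y=x$. Each left-hand side is therefore a maximum over $y$ of linear functions of $x$, and so is convex. By Definition~\ref{def:relative}, these are the convexity, relative smoothness and relative strong convexity claims in (a).

    For differentiability, fix $y\in\BH_{++}$. Using~\eqref{eqn:support} once as written, and once with $x$ and $y$ exchanged, we get
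    \begin{equation}\label{eqn:squeeze}
        \inp{x-y}{\F(\hat{y})}\;\leq\;f(x)-f(y)\;\leq\;\inp{x-y}{\F(\hat{x})},\qquad\forall x\in\BH_{++}.
    \end{equation}
    The outer terms differ by at most $\norm{x-y}_2\norm{\F(\hat{x})-\F(\hat{y})}_2$, which is $o(\norm{x-y}_2)$ as $x\to y$ because $\F$ is continuous. Hence
    \begin{equation*}
        f(x)=f(y)+\inp{x-y}{\F(\hat{y})}+o(\norm{x-y}_2),
    \end{equation*}
    i.e., $f$ is differentiable at $y$ with $\nabla f(y)=\F(\hat{y})$. This completes (a). In particular, $\nabla f=\F$ on $\DD_{++}$, so~\eqref{eqn:md} with $t_k=1/\gamma$ is the recursion~\eqref{eqn:ba}. This proves (b).
\end{proof}

\subsection{Removing the Continuity Assumption}

Continuity of $\F$ was used only to compare the outer terms of~\eqref{eqn:squeeze}. Continuity of the matrix logarithm on $\BH_{++}$ can be used in its place.

\begin{prop}\label{prop:no-cont}
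    Theorem~\ref{thm:main} holds for every map $\F:\DD_{++}\to\BH$ satisfying~\eqref{eqn:hyp}, with no continuity assumption.
\end{prop}
\begin{proof}
    Let $x,y\in\BH_{++}$. Apply the upper bound in~\eqref{eqn:hyp} to $(\hat{x},\hat{y})$ and to $(\hat{y},\hat{x})$, multiply the results by $\tr[x]$ and $\tr[y]$ respectively, and add. This gives
    \begin{equation*}
        \inp{x-y}{\F(\hat{x})-\F(\hat{y})}\leq\gamma\inp{x-y}{\log\hat{x}-\log\hat{y}}.
    \end{equation*}
    The left-hand side is the non-negative difference of the outer terms of~\eqref{eqn:squeeze}. The right-hand side is at most $\gamma\norm{x-y}_2\norm{\log\hat{x}-\log\hat{y}}_2$, which is $o(\norm{x-y}_2)$ as $x\to y$. The rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\section{Concluding Remarks}

The equivalence between Blahut-Arimoto algorithms and mirror descent can be read directly from the inequalities that define the algorithms. Each inequality supplies supporting linear functions for one of the three functions that must be convex, and the first of them also determines the gradient.

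Nothing in the argument is specific to quantum systems. Replacing $\BH$ by $\mathbb{R}^m$ and the trace by the sum of coordinates gives the same proof for the classical algorithm on the probability simplex. Entropy inequalities such as data processing are still needed to verify~\eqref{eqn:hyp} for a particular channel capacity, as is done in~\cite{risb}, but they play no part in the equivalence itself.

\end{document}
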